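\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,algorithm,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\STAR}{\texttt{STAR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ytil}{\widetilde{Y}}
\newcommand{\Otil}{\widetilde{O}}
\newcommand{\ip}[2]{\langle #1,\, #2\rangle}
\newcommand{\err}{\operatorname{err}}
\newcommand{\opt}{\operatorname{opt}}

\begin{document}

\begin{center}
{\bf\LARGE Oracle-Efficient Private Learning by Surrogate Training}

\bigskip
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We study classification with a private labeled dataset and a public unlabeled dataset. For a class of VC dimension $d$, excess error $\alpha$ and privacy level $\varepsilon$, the optimal number of private samples is $d/\alpha^2+d/(\varepsilon\alpha)$, up to logarithmic factors. The method known to attain this rate enumerates an exponentially large cover. Existing methods that access the class only through empirical risk minimization (ERM) need polynomially more data. We close this gap under $(\varepsilon,\delta)$-differential privacy. Our procedure makes polynomially many calls to a weighted ERM oracle, uses $\Otil(d/\alpha)$ public samples, and attains the optimal private sample size up to logarithmic factors, in both the agnostic and realizable settings. This result follows from a guarantee for private selection: for any $N$ candidates in a hypercube and any score of unit sensitivity, an oracle for linearly perturbed minimization suffices to obtain error $\Otil(\log N/\varepsilon)$, matching the exponential mechanism. The procedure trains on pseudo-responses, as in the surrogate training scheme of Xia and Wainwright. It fits predictors that depend on a Gaussian helper variable, averages over the helper, and releases noisy pseudo-responses whose weight in the next fit doubles at each round.
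\end{abstract}

\section{Introduction}

In many prediction problems, the labeled observations are sensitive, whereas unlabeled covariates can be obtained from public sources. Such covariates greatly extend what can be learned under differential privacy. Without them, even thresholds on the real line cannot be learned privately~\cite{ALMM19}. With them, every class of finite VC dimension $d$ can be~\cite{BNS13,ABM19}: excess error $\alpha$ is achievable at privacy level $\varepsilon$ using
\begin{align}
\label{EqnBenchmark}
n=\Otil\Big(\frac{d}{\alpha^2}+\frac{d}{\varepsilon\alpha}\Big)\ \text{private samples}
\quad\text{and}\quad
m=\Otil\Big(\frac{d}{\alpha}\Big)\ \text{public samples.}
\end{align}
The method lists all labelings that the class induces on the public sample, and chooses among them with the exponential mechanism~\cite{MT07}. The list can be exponentially long in $d$.

Since non-private classification is already hard in the worst case, the natural computational goal is \emph{oracle efficiency}: polynomial time, given a solver for weighted empirical risk minimization (ERM). Oracle-efficient private learners are known~\cite{BTT18,LZCW21,BBDSW24}, but their sample sizes exceed the optimal ones by polynomial factors. This leaves a basic question. \emph{Does oracle efficiency have a statistical price in private learning with public data?} To our knowledge, it has been open even for realizable problems at constant accuracy.

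In this paper, we show that under $(\varepsilon,\delta)$-privacy the price is at most polylogarithmic. We propose a procedure called ``surrogate training with annealed responses'', or \STAR{} for short, and prove two guarantees for it. Theorem~\ref{ThmSelect} concerns private selection from an arbitrary subset of a hypercube, and shows that an optimization oracle suffices to match the error bound of the exponential mechanism. Theorem~\ref{ThmLearn} deduces the rate~\eqref{EqnBenchmark} for every VC class. It also allows the public and private covariate distributions to differ, in which case the private sample size depends only polylogarithmically on their density ratio.

\subsection{How does surrogate training help?}

Our use of pseudo-responses follows the \texttt{PAST} method of Xia and Wainwright~\cite{XW24}, which was developed for non-private prediction. It fits a predictor $\widetilde g(x,W)$ that uses a helper covariate $W$ available only in training, imputes pseudo-responses for the unlabeled data, and runs ERM on the genuine and imputed responses together. Their central observation is that the final error is governed by the \emph{$W$-smoothed} predictor $\E[\widetilde g(X,W)\mid X=x]$. Individual pseudo-responses may be very inaccurate without doing harm.

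Our analysis parallels this observation in two ways.

\paragraph{Smoothing for privacy:} We take $W$ to be a synthetic Gaussian vector that perturbs the ERM objective. The fitted predictor can change completely when one private record changes. Its $W$-smoothed version, however, moves very little in Euclidean norm, and so can be released with Gaussian noise.

\paragraph{Smoothing for accuracy:} The released pseudo-responses are mostly noise in the early rounds. We show that the next ERM fit responds to their conditional mean at first order, and to the noise only at second order. This allows us to raise their weight geometrically, until they determine a good classifier without further use of the private data.

\subsection{Related work}

The statistical theory of private learning with public data is due to Beimel et al.~\cite{BNS13} and Alon et al.~\cite{ABM19}. See Blanchard et al.~\cite{BSR26} for recent work on private learnability under distributional constraints. The work closest to ours is that of Block et al.~\cite{BBDSW24}, who gave general oracle-efficient agnostic learners and allowed for distribution shift. Their sample size for classification is quadratic in $d$, involves higher powers of $1/\alpha$ than~\eqref{EqnBenchmark}, and is polynomial in the density ratio. That result holds under pure privacy, a case we treat in Corollary~\ref{CorPure}. They also study real-valued prediction, which we do not.

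Labeling public data by a noisy vote of privately trained teachers is the basis of the PATE framework~\cite{PAEGT17}. In the realizable case, Bassily et al.~\cite{BTT18} obtained private sample size $\Otil(d^{3/2}/(\varepsilon\alpha^{3/2}))$ by this route, and Liu et al.~\cite{LZCW21} improved it to $\Otil(d^{3/2}/(\varepsilon\alpha))$. These voting methods do not guarantee vanishing excess error for general agnostic problems. Their teachers are trained on disjoint subsamples, whereas each of ours uses all of the private data.

Neel et al.~\cite{NRW19,NRVW20} studied private optimization through a single call to an oracle with a randomly perturbed objective. For $N$ candidates in an $m$-dimensional hypercube, the error bounds reported there are of order $m^2/\varepsilon$ or $m^{3/2}/\varepsilon$. The exponential mechanism has error of order $\log N/\varepsilon$, which is at most $m/\varepsilon$ and can be far smaller.

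Several of our ingredients are familiar. Random linear perturbation goes back to follow-the-perturbed-leader~\cite{KV05}, and its Gaussian form underlies recent progress in oracle-efficient online learning~\cite{BH26,VBRS26}. The identity we use for the mean of a perturbed optimizer is standard~\cite{ALST14,BBTCVB20}. Geometrically growing penalties appear in private convex optimization~\cite{FKT20}, and sharpening of averaged pseudo-labels is a common heuristic~\cite{BCGPOR19}. Our contribution is the annealing scheme that combines these ingredients, along with its analysis.

\paragraph{Notation:} We write $\|\cdot\|$ for the Euclidean norm, $\log$ for the natural logarithm, and $c$ for universal constants that may change between occurrences. The notation $\Otil$ hides polylogarithmic factors in the problem parameters, including $1/\delta$. For $u,v\in[-1,1]^m$, we define
\[
\rho(u,v):=m-\ip{u}{v}\geq 0 .
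\]
On $\{-1,1\}^m$, this is twice the Hamming distance. Since $\rho$ is affine in each argument, it satisfies the triangle inequality on all of $[-1,1]^m$. We assume the usual measurability conditions, exact real arithmetic, and exact Gaussian sampling.

\paragraph{Organization:} Section~\ref{SecMain} sets up the problem, describes the procedure and states its guarantees. Section~\ref{SecDiscussion} discusses limitations and open questions. The proofs are given in the appendices.

\section{Private learning via the \STAR{} method}
\label{SecMain}

We formalize the learning and selection problems in Section~\ref{SecSetup}, and describe the procedure in Section~\ref{SecMethod}. Section~\ref{SecSelect} gives the guarantee for selection, and Section~\ref{SecIntuition} explains the mechanism behind it. We return to classification in Section~\ref{SecLearn}.

\subsection{Private prediction with public covariates}
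\label{SecSetup}

Two datasets $S,S'$ of size $n$ are \emph{neighbors} if they differ in one record. A randomized procedure $\mathcal M$ is \emph{$(\varepsilon,\delta)$-private} if
\[
\Prob[\mathcal M(S')\in E]\leq e^{\varepsilon}\,\Prob[\mathcal M(S)\in E]+\delta
\]
for all neighbors and all events $E$. Unless stated otherwise, we take $\varepsilon\in(0,1]$ and $\delta\in(0,1/2]$.

\paragraph{Classification:} Let $\Hc$ be a class of functions $h:\mathcal X\to\{-1,1\}$ with VC dimension $d\geq1$. The private dataset $S=\{(X_i,Y_i)\}_{i=1}^n$ is drawn i.i.d.\ from an unknown distribution $P$. Independently, public covariates $Z_1,\dots,Z_m$ are drawn i.i.d.\ from a distribution $Q$ such that the covariate marginal satisfies $P_X\leq\kappa Q$, for some $\kappa\geq1$. The standard setting is $\kappa=1$. We write $\err(h):=P[h(X)\neq Y]$ and $\opt:=\inf_{h\in\Hc}\err(h)$. Privacy is required with respect to $S$, covariates as well as labels, for every value of the public sample.

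A \emph{weighted ERM oracle} is a fixed map that takes a finite list of labeled points with non-negative weights, and returns some $h\in\Hc$ minimizing the total weight of the misclassified points. The learner can evaluate the returned classifiers, and has no other access to $\Hc$.

\paragraph{Selection:} Let $\V\subseteq\{-1,1\}^m$ be a non-empty set of candidates that does not depend on $S$. Let $F_S:\V\to\mathbb R$ be a score with \emph{unit sensitivity}, meaning that $|F_S(v)-F_{S'}(v)|\leq1$ for all $v$ and all neighbors. The goal is to output privately a candidate with nearly minimal score. An \emph{oracle call} returns one of
\begin{align}
\label{EqnOracles}
\arg\min_{v\in\V}\big\{F_S(v)-\ip{\theta}{v}\big\},
\qquad
\arg\max_{v\in\V}\ip{\theta}{v},
\qquad\text{or}\qquad F_S(u),
\end{align}
for a given $\theta\in\mathbb R^m$ or $u\in\V$. Ties are broken by a fixed rule, and the second type of call does not access $S$.

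\paragraph{From classification to selection:} Given the public sample, define
\begin{align}
\label{EqnReduction}
\V:=\big\{h(Z)\mid h\in\Hc\big\}
\quad\text{and}\quad
F_S(v):=\min_{h\in\Hc,\ h(Z)=v}\ \sum_{i=1}^n\mathbf 1[h(X_i)\neq Y_i],
\end{align}
where $h(Z):=(h(Z_1),\dots,h(Z_m))$. This score has unit sensitivity, and each operation in~\eqref{EqnOracles} takes one weighted ERM call. For the first, give each private record weight one, and give $Z_j$ the label $\operatorname{sign}(\theta_j)$ with weight $2|\theta_j|$. For the second, omit the private records. For the third, keep them and give $Z_j$ the label $u_j$ with weight $n+1$.

\subsection{The \STAR{} method}
\label{SecMethod}

The procedure runs for $K$ epochs, where $K$ is the smallest positive integer such that
\begin{subequations}
\begin{align}
\label{EqnK}
2^K>10^4K^2\Big(m^2+\frac{\log(2/\delta)}{\varepsilon^2}\Big).
\end{align}
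Each epoch has rounds $j=0,\dots,L$ with $L:=2K$, so there are $R:=K(L+1)$ rounds in total. We also set
\begin{align}
\label{EqnParams}
\mu:=\frac{\varepsilon}{2\sqrt{R\log(2/\delta)}},\qquad
w:=\frac{L}{\mu},\qquad
\lambda_k:=\frac{2^{k-1}w}{m},\qquad
M:=\Big\lceil 300\cdot2^Kw^2\log\frac{4R}{\delta}\Big\rceil .
\end{align}
\end{subequations}
Here $\mu$ is the privacy budget of one round, $\lambda_k$ is the penalty in epoch $k$, and $M$ is the number of helper draws per round. Finally, the \emph{sharpening map} $\varphi(x):=\max\{-1,\min\{1,Lx\}\}$ is applied to vectors coordinatewise. None of these choices requires knowledge of $|\V|$, and we have not optimized the constants.

\begin{algorithm}[h]
\caption{Surrogate Training with Annealed Responses (\STAR)}
\label{AlgStar}
All vectors $G$, $W_{ji}$ and $\xi_j$ are fresh, independent draws from $\mathcal N(0,I_m)$.

Obtain some $u_1\in\V$ without accessing $S$. For $k=1,\dots,K$:
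\begin{enumerate}
\item Set $a_k:=\sqrt{120Lw\lambda_k}$. For $j=0,\dots,L$, set $t_j:=2^{j-L}\lambda_k$, $b_j:=\sqrt{wt_j}$ and $\sigma_j:=\sqrt{w/t_j}$.
\item \emph{Break ties.} Draw $G$, and define
\[
A_k(v):=F_S(v)+\sum_{l=1}^k\lambda_l\,\rho(u_l,v)
\quad\text{and}\quad
B(v):=A_k(v)-a_k\ip{G}{v}.
\]
Compute $f_0:=\arg\min_{v\in\V}B(v)$ and $\Ytil_0:=f_0+\sigma_0\xi_0$.
\item For $j=1,\dots,L$:
\begin{enumerate}
\item \emph{Fit with helpers.} For $i=1,\dots,M$, compute
\[
v_{ji}:=\arg\min_{v\in\V}\big\{B(v)-\ip{t_j\Ytil_{j-1}+b_jW_{ji}}{v}\big\}.
\]
\item \emph{Form pseudo-responses.} Set $f_j:=\frac1M\sum_{i=1}^Mv_{ji}$ and $\Ytil_j:=\varphi(f_j)+\sigma_j\xi_j$.
\end{enumerate}
\item \emph{Fit the pseudo-responses alone.} Compute $u_{k+1}:=\arg\max_{v\in\V}\ip{\Ytil_L}{v}$.
\end{enumerate}
Return $u_{K+1}$.
\end{algorithm}

Since $\rho(u,\cdot)$ is affine, every optimization in Algorithm~\ref{AlgStar} is a single oracle call. In the classification setting, step 3(a) is ERM on the private labels together with weighted pseudo-labels for the public covariates. The vector $f_j$ is a Monte Carlo version of the $W$-smoothed predictor, evaluated on those covariates.

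\subsection{Guarantees for private selection}
\label{SecSelect}

Our first guarantee involves the complexity $D:=\max\{1,\log|\V|\}$. For a failure probability $\beta\in(0,1/2]$, it also involves the logarithmic factor
\begin{align}
\label{EqnTau}
\tau:=\log(2/\beta)\,\sqrt{\Lambda}\;\log^4\!\Big(\frac{2m\Lambda}{\varepsilon}\Big),
\qquad\text{where }\Lambda:=\log\frac{2}{\beta\delta}.
\end{align}
To obtain high confidence, we run Algorithm~\ref{AlgStar} independently $r:=\lceil\log_2(2/\beta)\rceil$ times, with privacy parameters $(\varepsilon/(2r),\delta/r)$. We then choose one of the $r$ outputs with probability proportional to $\exp(-\varepsilon F_S(v)/4)$. We call the result the \emph{\STAR{} estimate} $\widehat v$.

\begin{theorem}
\label{ThmSelect}
For any $\V\subseteq\{-1,1\}^m$ and any score with unit sensitivity, the \STAR{} estimate is $(\varepsilon,\delta)$-private. The number of oracle calls and arithmetic operations is polynomial in $m$, $1/\varepsilon$, $\log(1/\delta)$ and $\log(1/\beta)$. For every dataset $S$, we have
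\begin{align}
\label{EqnSelect}
F_S(\widehat v)-\min_{v\in\V}F_S(v)\leq c\,\tau\,\frac{D}{\varepsilon}
\end{align}
with probability at least $1-\beta$.
\end{theorem}
\noindent The proof is given in Appendix~\ref{AppSelect}.

\medskip
Apart from the factor $\tau$, the bound~\eqref{EqnSelect} is that of the exponential mechanism. The ambient dimension $m$ enters it only through logarithms, and the score need not be linear, convex, or a sum over records.

\paragraph{What if there is no public data?} A \emph{separator set} for a finite class $\Hc$ is a fixed set of $m$ points on which any two members of $\Hc$ differ~\cite{NRW19}. Using such a set as $Z$ in~\eqref{EqnReduction}, we obtain private oracle-efficient ERM with excess empirical error $\Otil(\log|\Hc|/(\varepsilon n))$. The size of the separator set thus affects the error only logarithmically.

\subsection{Why does annealing work?}
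\label{SecIntuition}

We give an informal account here, ignoring logarithmic factors. None of it is used in the proofs.

With helpers of scale $b$, the smoothed predictor has Euclidean sensitivity at most $1/b$, in any dimension. It can therefore be released with noise of scale $1/(\varepsilon b)$. One might try a single release with large $b$. The difficulty is that the average of many good candidates need not resemble any one of them. In the extreme case of a constant score on the full cube, the average is zero. We need the fits to commit to one candidate while $b$ is still small, and to stay near it as $b$ grows.

The pseudo-responses provide this commitment. With weight $t$, they charge $t$ per unit of distance from the previous fit. The helper and the release noise together have variance of order $b^2+t^2/(\varepsilon b)^2$, which is of order $t/\varepsilon$ when $b^2=t/\varepsilon$. Now the objective already contains tie-breaking noise of a larger scale $a$. Fresh noise of variance $s^2$ changes that scale only from $a$ to $\sqrt{a^2+s^2}\approx a+s^2/(2a)$. Its expected effect on the optimum is thus proportional to $s^2$, and hence to $t$. The pull of the pseudo-responses and the effect of the noise scale in the same way, so every doubling of $t$ causes the same small drift.

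Sharpening ensures that these drifts essentially add up, instead of compounding by a constant factor per round. By the end of an epoch, the pseudo-responses locate a good candidate well enough that we can double the penalty $\lambda_k$ at a cost of $\Otil(D/\varepsilon)$ in the score.

\subsection{Guarantees for classification}
\label{SecLearn}

We now apply the procedure to the selection problem~\eqref{EqnReduction}. The final classifier $\widehat h\in\Hc$ is obtained from one more ERM call, on the pseudo-labeled public sample $\{(Z_j,\widehat v_j)\}_{j=1}^m$ alone.

\begin{theorem}
\label{ThmLearn}
For any class $\Hc$ of VC dimension $d$, the classifier $\widehat h$ is $(\varepsilon,\delta)$-private, and is computed with polynomially many weighted ERM calls, each on at most $n+m$ points. With probability at least $1-3\beta$, we have
\begin{align}
\label{EqnLearn}
\err(\widehat h)-\opt\leq
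\underbrace{c\sqrt{\frac{d+\log(1/\beta)}{n}}}_{\text{Non-private rate}}
+\underbrace{c\,\tau\,\frac{d\log(2m)}{\varepsilon n}}_{\text{Privacy overhead}}
+\underbrace{c\,\kappa\,\frac{d\log(2m)+\log(1/\beta)}{m}}_{\text{Public sample error}} .
\end{align}
When $\opt=0$, the first term can be replaced by $c\,(d\log(2n)+\log(1/\beta))/n$.
\end{theorem}
\noindent The proof is given in Appendix~\ref{AppLearn}.

\medskip
Consequently, excess error $\alpha$ is achieved with $m=\Otil(\kappa d/\alpha)$ public samples and
\begin{align}
\label{EqnSampleSizes}
n=O\Big(\frac{d+\log(1/\beta)}{\alpha^2}\Big)+\Otil\Big(\frac{d}{\varepsilon\alpha}\Big)
\end{align}
private samples. In the realizable case, $n=\Otil(d/(\varepsilon\alpha))$ suffices.

\paragraph{Can these rates be improved?} The first term in~\eqref{EqnSampleSizes} is necessary for agnostic learning even without privacy~\cite{AB99}. The second is also necessary up to logarithms, however much public data and computation are available. Lower bounds of this type are standard (e.g.,~\cite{CH11}), and we prove the version that we need in Appendix~\ref{AppLower}.

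\begin{proposition}
\label{PropLower}
Suppose that $d\geq2$ and $\delta\leq\varepsilon/10$. For any $(\varepsilon,\delta)$-private learner, even one that knows $P_X$, there is a distribution with $\opt=0$ under which its error is at least $\frac1{20}\min\{1,\frac{d-1}{8\varepsilon n}\}$ with probability at least $1/20$.
\end{proposition}

Thus the private sample size is optimal up to logarithmic factors, for every class with $d\geq 2$. The public sample size matches that of the inefficient method~\eqref{EqnBenchmark}, again up to logarithms.

\paragraph{Pure privacy:} Because $\tau$ grows essentially as $\sqrt{\log(1/\delta)}$, a standard mixing argument also gives a guarantee with $\delta=0$. It improves on the dependence on $d$ and $\alpha$ in the paper~\cite{BBDSW24}, but does not reach the benchmark~\eqref{EqnBenchmark} in all regimes.

\begin{corollary}
\label{CorPure}
For $\kappa=1$, there is an oracle-efficient $(\varepsilon,0)$-private learner that achieves excess error $\alpha$ with probability at least $1-4\beta$, using $m=\Otil(d/\alpha)$ public samples and $n=\Otil\big(d/\alpha^2+d^{3/2}/(\varepsilon\alpha^{3/2})\big)$ private samples.
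\end{corollary}
\noindent The proof is given in Appendix~\ref{AppLearn}.

\section{Discussion}
\label{SecDiscussion}

We have shown that with public unlabeled data, $(\varepsilon,\delta)$-private classification reduces to weighted ERM with only a polylogarithmic loss in sample size. The reduction rests on a general selection procedure, in which the private data affect the output only through noisy, helper-smoothed pseudo-responses and a final comparison of a few candidates.

Several questions remain. First, we do not know whether an oracle-efficient learner can attain the rate~\eqref{EqnBenchmark} under pure privacy. Second, as with other methods based on objective perturbation, our privacy proof assumes that the oracle is exact. A guarantee that survives the failure of a heuristic solver would be valuable. Finally, the number of oracle calls is a large polynomial, almost all of it spent on averaging over the helper. Reducing this cost, along with the factor $\tau$, would be needed for a practical implementation.

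\begin{thebibliography}{BBDSW24}
\small
\bibitem[AB99]{AB99} M. Anthony and P. Bartlett. \emph{Neural Network Learning: Theoretical Foundations}. Cambridge University Press, 1999.
\bibitem[ABM19]{ABM19} N. Alon, R. Bassily and S. Moran. Limits of private learning with access to public data. \emph{NeurIPS}, 2019.
\bibitem[ALMM19]{ALMM19} N. Alon, R. Livni, M. Malliaris and S. Moran. Private PAC learning implies finite Littlestone dimension. \emph{STOC}, 2019.
\bibitem[ALST14]{ALST14} J. Abernethy, C. Lee, A. Sinha and A. Tewari. Online linear optimization via smoothing. \emph{COLT}, 2014.
\bibitem[BBDSW24]{BBDSW24} A. Block, M. Bun, R. Desai, A. Shetty and Z. S. Wu. Oracle-efficient differentially private learning with public data. \emph{NeurIPS}, 2024.
\bibitem[BBL05]{BBL05} S. Boucheron, O. Bousquet and G. Lugosi. Theory of classification: a survey of some recent advances. \emph{ESAIM: Probability and Statistics}, 2005.
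\bibitem[Ber+19]{BCGPOR19} D. Berthelot et al. MixMatch: a holistic approach to semi-supervised learning. \emph{NeurIPS}, 2019.
\bibitem[Ber+20]{BBTCVB20} Q. Berthet et al. Learning with differentiable perturbed optimizers. \emph{NeurIPS}, 2020.
\bibitem[BH26]{BH26} G. Buzaglo and E. Hazan. Oracle-efficient online classification with stochastic inputs and adversarial outputs. arXiv:2609.33760, 2026.
\bibitem[BNS13]{BNS13} A. Beimel, K. Nissim and U. Stemmer. Private learning and sanitization: pure vs.\ approximate differential privacy. \emph{RANDOM}, 2013.
\bibitem[BS16]{BS16} M. Bun and T. Steinke. Concentrated differential privacy: simplifications, extensions, and lower bounds. \emph{TCC}, 2016.
\bibitem[BSR26]{BSR26} M. Blanchard, A. Shetty and A. Rakhlin. Characterizing online and private learnability under distributional constraints via generalized smoothness. arXiv:2602.20585, 2026.
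\bibitem[BTT18]{BTT18} R. Bassily, O. Thakkar and A. Thakurta. Model-agnostic private learning. \emph{NeurIPS}, 2018.
\bibitem[CH11]{CH11} K. Chaudhuri and D. Hsu. Sample complexity bounds for differentially private learning. \emph{COLT}, 2011.
\bibitem[DR14]{DR14} C. Dwork and A. Roth. The algorithmic foundations of differential privacy. \emph{Foundations and Trends in Theoretical Computer Science}, 2014.
\bibitem[FKT20]{FKT20} V. Feldman, T. Koren and K. Talwar. Private stochastic convex optimization: optimal rates in linear time. \emph{STOC}, 2020.
\bibitem[KV05]{KV05} A. Kalai and S. Vempala. Efficient algorithms for online decision problems. \emph{Journal of Computer and System Sciences}, 2005.
\bibitem[LRS15]{LRS15} T. Liang, A. Rakhlin and K. Sridharan. Learning with square loss: localization through offset Rademacher complexity. \emph{COLT}, 2015.
\bibitem[LZCW21]{LZCW21} C. Liu, Y. Zhu, K. Chaudhuri and Y.-X. Wang. Revisiting model-agnostic private learning: faster rates and active learning. \emph{Journal of Machine Learning Research}, 2021.
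\bibitem[MT07]{MT07} F. McSherry and K. Talwar. Mechanism design via differential privacy. \emph{FOCS}, 2007.
\bibitem[NRVW20]{NRVW20} S. Neel, A. Roth, G. Vietri and Z. S. Wu. Oracle efficient private non-convex optimization. \emph{ICML}, 2020.
\bibitem[NRW19]{NRW19} S. Neel, A. Roth and Z. S. Wu. How to use heuristics for differential privacy. \emph{FOCS}, 2019.
\bibitem[Pap+17]{PAEGT17} N. Papernot et al. Semi-supervised knowledge transfer for deep learning from private training data. \emph{ICLR}, 2017.
\bibitem[VBRS26]{VBRS26} S. Voitovych, A. Block, A. Rakhlin and A. Shetty. Oracle-efficient and parameter-free agnostic smoothed online learning. arXiv:2610.10499, 2026.
\bibitem[XW24]{XW24} E. Xia and M. J. Wainwright. Prediction aided by surrogate training. arXiv preprint, December 2024.
\end{thebibliography}

\appendix

\section{Proof of Theorem~\ref{ThmSelect}}
\label{AppSelect}

\subsection{Main argument}

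We first analyze a single run of Algorithm~\ref{AlgStar}, using one lemma for privacy and one for accuracy.

\begin{lemma}[Privacy]
\label{LemPrivacy}
Algorithm~\ref{AlgStar} is $(\varepsilon,\delta)$-private.
\end{lemma}
\noindent See Appendix~\ref{AppPrivacy} for the proof.

\medskip
Set $A_0:=F_S$, and define $A_{K+1}$ by the same formula as $A_1,\dots,A_K$. All minima below are over $\V$. The cost of adding the $k$th penalty is
\[
\Psi_k:=\min A_k-\min A_{k-1}\geq0,\qquad k=1,\dots,K+1 .
\]
Note that $\Psi_k$ is determined before epoch $k$ begins.

\begin{lemma}[Progress in one epoch]
\label{LemEpoch}
For each $k\leq K$, conditionally on the preceding epochs,
\[
\E[\Psi_{k+1}]\leq\tfrac12\Psi_k+880\,LwD .
\]
\end{lemma}
\noindent See Appendix~\ref{AppEpoch} for the proof.

\paragraph{Accuracy of one run:} Since $\Psi_1\leq2m\lambda_1=2w$, Lemma~\ref{LemEpoch} and induction give $\E[\Psi_k]\leq1760\,LwD$ for all $k\leq K+1$. By Markov's inequality, with probability at least $1/2$,
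\begin{align}
\label{EqnTotal}
\min A_{K+1}-\min F_S=\sum_{k=1}^{K+1}\Psi_k\leq\Gamma:=3520\,(K+1)LwD .
\end{align}
Using $L=2K$, $D\leq m$ and condition~\eqref{EqnK}, we have
\[
\Gamma\leq14080\,K^2wm<2^{K+1}w/m=2\lambda_{K+1}.
\]
Every $v\neq u_{K+1}$ has $\rho(u_{K+1},v)\geq2$, and hence $A_{K+1}(v)\geq\min F_S+2\lambda_{K+1}$. On the event~\eqref{EqnTotal}, the minimizer of $A_{K+1}$ must therefore be $u_{K+1}$. Since $F_S\leq A_{K+1}$, it follows that
\begin{align}
\label{EqnOneRun}
F_S(u_{K+1})-\min F_S\leq\Gamma\leq c\,K^4\sqrt{\log(2/\delta)}\;\frac{D}{\varepsilon},
\end{align}
where the last step uses $w=L/\mu$ and $R\leq3K^2$.

\paragraph{Computation:} By minimality of $K$, we have $2^K\leq2\cdot10^4K^2(m^2+\varepsilon^{-2}\log(2/\delta))$. Hence $K\leq c\log(2m\log(2/\delta)/\varepsilon)$, and $M$ is polynomial in $m$, $1/\varepsilon$ and $\log(1/\delta)$. One run makes $K(LM+2)+1$ oracle calls, with polynomial work per call.

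\paragraph{Repetition:} The final choice among $r$ outputs is an exponential mechanism. It is $(\varepsilon/2,0)$-private, and with probability at least $1-\beta/2$, its score is within $(4/\varepsilon)\log(2r/\beta)$ of the best among them~\cite{MT07,DR14}. Privacy parameters add under composition~\cite{DR14}, so the \STAR{} estimate is $(\varepsilon,\delta)$-private.

With probability at least $1-2^{-r}\geq1-\beta/2$, some run satisfies the bound~\eqref{EqnOneRun} with $(\varepsilon/(2r),\delta/r)$ in place of $(\varepsilon,\delta)$. We have $r\leq c\log(2/\beta)\leq c\Lambda$ and $\log(2r/\delta)\leq c\Lambda$, so the corresponding value of $K$ is at most $c\log(2m\Lambda/\varepsilon)$. The bound~\eqref{EqnSelect} follows.

\subsection{Proof of Lemma~\ref{LemPrivacy}}
\label{AppPrivacy}

Fix neighbors $S$ and $S'$. The \emph{transcript} consists of all the vectors $G$ and $\Ytil_j$, in the order that they are generated. Each $u_k$ is a function of the transcript alone, so it suffices to prove that the transcript is private.

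Fix a round, together with the transcript preceding it. Let $f_j$ and $f_j'$ be the vectors computed in this round from $S$ and $S'$, using the same helpers. Write $p:=\varphi(f_j)$ and $p':=\varphi(f_j')$, noting that $\varphi(f_0)=f_0$. We claim that
\begin{align}
\label{EqnShift}
\Prob\big[\|p-p'\|>\mu\sigma_j\big]\leq\frac{\delta}{2R},
\end{align}
where the probability is over the helpers of this round.

Taking this claim as given, consider a hybrid process. In each round, it computes both $p$ and $p'$ from its own transcript. It releases $p'+\sigma_j\xi_j$ if $\|p-p'\|\leq\mu\sigma_j$, and releases $p+\sigma_j\xi_j$ otherwise. When driven by the same randomness, the hybrid and the run on $S'$ agree until the first time that this test fails. By~\eqref{EqnShift} and a union bound, their transcripts are within total variation distance $\delta/2$.

Next we compare the hybrid with the run on $S$, using the usual argument for composing Gaussian mechanisms~\cite{BS16}. Condition on all of the helpers and all of the vectors $G$. Each process then releases $R$ conditionally Gaussian vectors. For every history, the two conditional laws have the same covariance $\sigma_j^2I_m$, and their means differ by at most $\mu\sigma_j$. Let $\mathcal L$ be the log-likelihood ratio of the hybrid to the run on $S$. Integrating out one round at a time shows that, under the hybrid,
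\[
\E[e^{s\mathcal L}]\leq\exp\big(s(s+1)R\mu^2/2\big)\qquad\text{for all }s\geq0 .
\]
Since $R\mu^2=\varepsilon^2/(4\log(2/\delta))\leq\varepsilon/4$, the Chernoff bound gives
\[
\Prob[\mathcal L>\varepsilon]\leq\exp\Big(-\frac{(\varepsilon-R\mu^2/2)^2}{2R\mu^2}\Big)
\leq\exp\Big(-\frac{49}{32}\log\frac2\delta\Big)\leq\frac\delta2 .
\]
Removing the conditioning, we conclude that for every event $E$,
\[
\Prob_{S'}[E]\leq\Prob_{\mathrm{hybrid}}[E]+\delta/2\leq e^\varepsilon\,\Prob_S[E]+\delta .
\]

\paragraph{Proof of the bound~\eqref{EqnShift}:} For $j=0$, we have $\|p-p'\|\leq2\sqrt m$, whereas $\sigma_0^2=2^Lw/\lambda_k\geq2^{K+1}m$. Condition~\eqref{EqnK} gives $2^K\geq24K^2\log(2/\delta)/\varepsilon^2\geq2/\mu^2$. Hence $\mu\sigma_0\geq2\sqrt m$, and the event in~\eqref{EqnShift} is empty.

For $j\geq1$, define $\Phi_S(\theta):=\max_{v\in\V}\{\ip{\theta}{v}-F_S(v)\}$. This function is Lipschitz, and for almost every $\theta$, its gradient is the unique maximizer. Thus $v_{ji}=\nabla\Phi_S(\theta+b_jW_{ji})$ almost surely, for a vector $\theta$ that is determined by the preceding transcript. Gaussian integration by parts expresses the $W$-smoothed fit as
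\[
\E[f_j]=\frac1{b_j}\,\E\big[W\,\Phi_S(\theta+b_jW)\big],\qquad W\sim\mathcal N(0,I_m),
\]
and likewise for $S'$, with the same $\theta$. Unit sensitivity implies that $|\Phi_S-\Phi_{S'}|\leq1$ everywhere. For any unit vector $e$, we therefore have $\ip{e}{\E f_j-\E f_j'}\leq\E|\ip{e}{W}|/b_j$, whence
\begin{align}
\label{EqnStable}
\|\E f_j-\E f_j'\|\leq\frac{\sqrt{2/\pi}}{b_j}\leq\frac{0.8}{b_j}.
\end{align}

It remains to control the Monte Carlo error. The vector $f_j$ averages $M$ i.i.d.\ vectors of norm $\sqrt m$, so $\E\|f_j-\E f_j\|\leq\sqrt{m/M}$. Set $z:=\log(4R/\delta)\geq1$. By the bounded differences inequality, with probability at least $1-\delta/(4R)$,
\[
\|f_j-\E f_j\|\leq\sqrt{\frac mM}\,\big(1+\sqrt{2z}\big)\leq\sqrt{\frac{6mz}{M}}\leq\frac{0.1}{b_j}.
\]
The last step uses $mb_j^2\leq mw\lambda_K=2^{K-1}w^2$ and the definition of $M$. The same bound holds for $f_j'$. Combining with~\eqref{EqnStable}, we have $\|f_j-f_j'\|\leq1/b_j$ with probability at least $1-\delta/(2R)$. Since $\varphi$ is $L$-Lipschitz and $b_j\sigma_j=w=L/\mu$, this event implies that $\|p-p'\|\leq L/b_j=\mu\sigma_j$.

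\subsection{Proof of Lemma~\ref{LemEpoch}}
\label{AppEpoch}

Throughout, we condition on the preceding epochs, and write $(\lambda,a,u,\Psi)$ for $(\lambda_k,a_k,u_k,\Psi_k)$. Define $A:=A_k-\min A_{k-1}$, so that
\begin{align}
\label{EqnGrowth}
A(v)\geq\lambda\,\rho(u,v)\ \text{ for all }v\in\V,\qquad\text{and}\qquad\min A=\Psi .
\end{align}
Shifting $B$ by a constant does not change the minimizers, so we take $B(v)=A(v)-a\ip{G}{v}$. Define the excess $\Delta(v):=B(v)-\min B\geq0$, along with
\[
p_j:=\varphi(f_j),\qquad
\rho_j:=\rho(p_j,f_j),\qquad
\Delta_j:=\frac1M\sum_{i=1}^M\Delta(v_{ji}),
\]
where $\Delta_0:=\Delta(f_0)=0$. Note that $\rho_0=0$ as well. Finally, set $U:=\Psi+4a^2D/\lambda$. The main step is to show that the last fit has small excess and lies close to its sharpened version.

\begin{lemma}[Annealing]
\label{LemAnneal}
We have $\displaystyle\E\Big[\frac{\Delta_L}{2\lambda}+\rho_L\Big]\leq\frac{U}{24\lambda}$.
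\end{lemma}
\noindent See Appendix~\ref{AppAnneal} for the proof.

\medskip
By definition, $\Psi_{k+1}=\min_v\{A(v)+2\lambda\rho(u_{k+1},v)\}-\Psi$. Bounding this minimum by the average over $v_{L1},\dots,v_{LM}$ yields
\begin{align}
\label{EqnDecomp}
\Psi_{k+1}\leq
\underbrace{\frac1M\sum_{i=1}^MA(v_{Li})-\Psi}_{=:\,T_1}
+\underbrace{2\lambda\,\rho(u_{k+1},f_L)}_{=:\,T_2}.
\end{align}

\paragraph{Bound on $T_1$:} For every $v\in\V$, the lower bound in~\eqref{EqnGrowth} gives
\[
A(v)=\Delta(v)+\min B+a\ip{G}{v}
\leq\Delta(v)+\min B+\frac{A(v)}5+\max_{v'\in\V}\Big\{a\ip{G}{v'}-\frac\lambda5\rho(u,v')\Big\}.
\]
Evaluating $B$ at a minimizer of $A$ shows that $\E[\min B]\leq\Psi$. By Lemma~\ref{LemOffset} in Appendix~\ref{AppAux}, the last term has mean at most $5a^2D/\lambda$. Averaging over $v=v_{Li}$, taking expectations and rearranging, we find that
\begin{align}
\label{EqnTOne}
\E[T_1]\leq\frac\Psi4+\frac54\,\E[\Delta_L]+\frac{25}{4}\,\frac{a^2D}{\lambda}.
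\end{align}

\paragraph{Bound on $T_2$:} The vector $u_{k+1}$ maximizes $\ip{p_L+\sigma_L\xi_L}{v}$ over $\V$, and $f_L$ lies in the convex hull of $\V$. Hence $\rho(p_L,u_{k+1})\leq\rho_L+\sigma_L\ip{\xi_L}{u_{k+1}-f_L}$, which implies that
\[
\tfrac12\rho(p_L,u_{k+1})\leq\rho_L-\sigma_L\ip{\xi_L}{f_L}
+\max_{v\in\V}\big\{\sigma_L\ip{\xi_L}{v}-\tfrac12\rho(p_L,v)\big\}.
\]
The noise $\xi_L$ is independent of $f_L$, and $\sigma_L^2=w/\lambda$. Applying Lemma~\ref{LemOffset} conditionally on $f_L$ gives $\E[\rho(p_L,u_{k+1})]\leq2\E[\rho_L]+4wD/\lambda$. By the triangle inequality for $\rho$,
\begin{align}
\label{EqnTTwo}
\E[T_2]\leq6\lambda\,\E[\rho_L]+8wD .
\end{align}

\paragraph{Combining the bounds:} Lemma~\ref{LemAnneal} implies that
\[
\frac54\,\E[\Delta_L]+6\lambda\,\E[\rho_L]\leq6\lambda\,\E\Big[\frac{\Delta_L}{2\lambda}+\rho_L\Big]\leq\frac U4=\frac\Psi4+\frac{a^2D}{\lambda}.
\]
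Substituting~\eqref{EqnTOne} and~\eqref{EqnTTwo} into~\eqref{EqnDecomp}, and using $a^2/\lambda=120Lw$, we conclude that
\[
\E[\Psi_{k+1}]\leq\frac\Psi2+\frac{29}{4}\cdot120\,LwD+8wD\leq\frac\Psi2+880\,LwD .
\]

\subsection{Proof of Lemma~\ref{LemAnneal}}
\label{AppAnneal}

The proof relies on the following claim, which shows that the effect of fresh noise is proportional to its variance. If $\Xi\sim\mathcal N(0,s^2I_m)$ is independent of $G$, and $2s^2\leq a^2$, then
\begin{align}
\label{EqnFresh}
\E\max_{v\in\V}\Big\{\ip{\Xi}{v}-\frac{\Delta(v)}2\Big\}\leq\frac{s^2}{a^2}\,U ,
\end{align}
where the expectation is over both $\Xi$ and $G$. We prove it at the end of this section.

Fix $j\geq1$ and $i\leq M$, and set $\Xi:=t_j\sigma_{j-1}\xi_{j-1}+b_jW_{ji}$. This vector is independent of $G$ and of all the fits up to and including round $j-1$, since $\xi_{j-1}$ is drawn after $f_{j-1}$ is computed. As $t_j=2t_{j-1}$, its coordinates are independent Gaussians with variance
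\[
s^2=\frac{t_j^2w}{t_{j-1}}+wt_j=3wt_j ,
\]
and $2s^2\leq6w\lambda\leq a^2$. By construction, $v_{ji}$ minimizes $\Delta(v)+t_j\rho(p_{j-1},v)-\ip{\Xi}{v}$ over $\V$. We compare it with each fit from round $j-1$ (with $f_0$ when $j=1$) and average, thereby obtaining
\[
\Delta(v_{ji})+t_j\rho(p_{j-1},v_{ji})-\ip{\Xi}{v_{ji}}
\leq\Delta_{j-1}+t_j\rho_{j-1}-\ip{\Xi}{f_{j-1}}.
\]
The final term has mean zero. Moreover, the claim~\eqref{EqnFresh} gives $\E\ip{\Xi}{v_{ji}}\leq\frac12\E[\Delta(v_{ji})]+3wt_jU/a^2$. Taking expectations, averaging over $i$ and dividing by $t_j=2t_{j-1}$ yields
\begin{align}
\label{EqnStep}
\E\Big[\frac{\Delta_j}{2t_j}+\rho(p_{j-1},f_j)\Big]
\leq\E\Big[\frac{\Delta_{j-1}}{2t_{j-1}}+\rho_{j-1}\Big]+\frac{3wU}{a^2}.
\end{align}
Lemma~\ref{LemSharpen} in Appendix~\ref{AppAux} shows that $\rho_j\leq(1+\frac1{2L})\,\rho(p_{j-1},f_j)$. Since $\Delta_j\geq0$, the sequence $e_j:=\E[\Delta_j/(2t_j)+\rho_j]$ therefore satisfies
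\[
e_0=0\qquad\text{and}\qquad e_j\leq\Big(1+\frac1{2L}\Big)\Big(e_{j-1}+\frac{3wU}{a^2}\Big).
\]
Using $(1+\frac1{2L})^L\leq\exp(1/2)\leq5/3$, we obtain $e_L\leq5LwU/a^2=U/(24\lambda)$. Since $t_L=\lambda$, this proves the lemma.

\paragraph{Proof of the bound~\eqref{EqnFresh}:} Define $\psi(x):=\E\max_{v\in\V}\{x\ip{G}{v}-A(v)\}$. This function is convex and even, and hence non-decreasing on $[0,\infty)$. In particular, $\psi(a)\geq\psi(0)=-\Psi$. The lower bound in~\eqref{EqnGrowth} and Lemma~\ref{LemOffset} give $\psi(2a)\leq4a^2D/\lambda$. Thus $\psi(2a)-\psi(a)\leq U$.

We have $\E[\min B]=-\psi(a)$, and $aG+2\Xi\sim\mathcal N(0,(a^2+4s^2)I_m)$. The left-hand side of~\eqref{EqnFresh} is therefore equal to
\[
\tfrac12\,\E\Big[\max_{v\in\V}\big\{\ip{aG+2\Xi}{v}-A(v)\big\}+\min B\Big]
=\tfrac12\Big\{\psi\big(\sqrt{a^2+4s^2}\big)-\psi(a)\Big\}.
\]
Set $\eta:=2s^2/a^2\in[0,1]$, and note that $\sqrt{a^2+4s^2}\leq(1+\eta)a$. By monotonicity and convexity,
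\[
\psi\big(\sqrt{a^2+4s^2}\big)-\psi(a)\leq\psi\big((1+\eta)a\big)-\psi(a)\leq\eta\,\{\psi(2a)-\psi(a)\}\leq\eta\,U,
\]
which proves the claim.

\section{Proofs for classification}
\label{AppLearn}

\subsection{Proof of Theorem~\ref{ThmLearn}}

For each fixed public sample, Theorem~\ref{ThmSelect} applies to the problem~\eqref{EqnReduction}. The last ERM call depends only on $\widehat v$ and the public sample, so $\widehat h$ is private by post-processing. The oracle calls were implemented in Section~\ref{SecSetup}.

By Sauer's lemma, $|\V|\leq(m+1)^d$, and so $D\leq2d\log(2m)$. Let $\overline h\in\Hc$ attain the minimum that defines $F_S(\widehat v)$; this classifier is used only in the analysis. The minimum of $F_S$ is the smallest number of training errors in $\Hc$. Thus, with probability at least $1-\beta$, the empirical error of $\overline h$ exceeds the smallest in $\Hc$ by at most
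\[
\gamma:=c\,\tau\,\frac{d\log(2m)}{\varepsilon n}.
\]
By Lemma~\ref{LemVC}(a), except on a further event of probability $\beta$,
\[
\err(\overline h)\leq\opt+\gamma+c\sqrt{\frac{d+\log(1/\beta)}{n}} .
\]
When $\opt=0$, the smallest empirical error is zero almost surely. In this case, we instead apply Lemma~\ref{LemVC}(b) to the error sets, and obtain $\err(\overline h)\leq2\gamma+c\,(d\log(2n)+\log(1/\beta))/n$.

Since $\widehat v\in\V$, we have $\widehat h(Z)=\widehat v=\overline h(Z)$. The sets $\{x\mid h(x)\neq h'(x)\}$ with $h,h'\in\Hc$ have at most $(2m+1)^{2d}$ traces on any $2m$ points. By Lemma~\ref{LemVC}(b), with probability at least $1-\beta$, every such set that misses the public sample has $Q$-measure at most $c\,(d\log(2m)+\log(1/\beta))/m$. The theorem now follows from the inequality $\err(\widehat h)\leq\err(\overline h)+\kappa\,Q[\widehat h\neq\overline h]$ and a union bound.

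\subsection{Proof of Corollary~\ref{CorPure}}

Compute $\widehat v$ with $\delta:=\varepsilon\beta2^{-m}$. With probability $\beta$, replace it by a uniform element of $\{-1,1\}^m$ before making the last ERM call. For neighbors $S,S'$ and any $v\in\{-1,1\}^m$, the probability of obtaining $v$ from $S'$ is
\begin{align*}
(1-\beta)\Prob_{S'}[\widehat v=v]+\beta2^{-m}
&\leq e^\varepsilon(1-\beta)\Prob_S[\widehat v=v]+(1+\varepsilon)\beta2^{-m}\\
&\leq e^\varepsilon\big\{(1-\beta)\Prob_S[\widehat v=v]+\beta2^{-m}\big\}.
\end{align*}
The procedure is therefore $(\varepsilon,0)$-private. Since $\log(1/\delta)=O(m+\log(1/(\varepsilon\beta)))$, it remains oracle-efficient, and $\tau=\Otil(\sqrt m)$. The bound~\eqref{EqnLearn} holds with probability at least $1-4\beta$, and choosing $m=\Otil(d/\alpha)$ gives the claim.

\section{Proof of Proposition~\ref{PropLower}}
\label{AppLower}

Let $x_0,\dots,x_{d-1}$ be shattered by $\Hc$. Place mass $q:=\min\{\frac1{d-1},\frac1{8\varepsilon n}\}$ on each of $x_1,\dots,x_{d-1}$, and the remaining mass on $x_0$. Label $x_0$ by $+1$, and the other points by a uniformly random vector $\omega\in\{-1,1\}^{d-1}$.

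Fix $i\geq1$. By Markov's inequality, with probability at least $7/8$, the point $x_i$ occurs at most $1/\varepsilon$ times in the private sample. Condition on covariates with this property, on any public data, and on all labels other than $\omega_i$. The two possible datasets differ in at most $1/\varepsilon$ records. Let $\pi_+$ and $\pi_-$ be the probabilities of misclassifying $x_i$ when $\omega_i=+1$ and $\omega_i=-1$, respectively. Applying the definition of privacy one record at a time gives
\[
1-\pi_+\leq e\,\pi_-+e\delta/\varepsilon\leq e\,\pi_-+0.28,
\]
whence $\pi_++\pi_-\geq1/4$. Thus $x_i$ is misclassified with probability at least $\frac78\cdot\frac18\geq\frac1{10}$.

Averaging over $i$, there is some fixed $\omega$ for which the misclassified fraction of $x_1,\dots,x_{d-1}$ has mean at least $1/10$. This fraction is then at least $1/20$ with probability at least $1/20$. On that event, the error is at least $(d-1)q/20$, as claimed.

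\section{Auxiliary lemmas}
\label{AppAux}

The first lemma is a Gaussian version of a standard bound for offset processes~\cite{LRS15}.

\begin{lemma}
\label{LemOffset}
For any fixed $u\in[-1,1]^m$, any $s,\lambda>0$, and $G\sim\mathcal N(0,I_m)$, we have
\[
\E\max_{v\in\V}\big\{s\ip{G}{v}-\lambda\rho(u,v)\big\}\leq\frac{s^2D}{\lambda}.
\]
\end{lemma}
\begin{proof}
Since $\E\ip{G}{u}=0$, the left-hand side equals $\E\max_vT_v$, where $T_v:=s\ip{G}{v-u}-\lambda\rho(u,v)$. We have $\|v-u\|^2\leq2m-2\ip{u}{v}=2\rho(u,v)$. With $\eta:=\lambda/s^2$, it follows that
\[
\E[e^{\eta T_v}]\leq\exp\big((\eta^2s^2-\eta\lambda)\rho(u,v)\big)=1 .
\]
Jensen's inequality gives $\E\max_vT_v\leq\eta^{-1}\log\sum_v\E[e^{\eta T_v}]\leq D/\eta$.
\end{proof}

\begin{lemma}[Sharpening]
\label{LemSharpen}
For all $f,p\in[-1,1]^m$, we have $\rho(\varphi(f),f)\leq\big(1+\frac1{2L}\big)\rho(p,f)$.
\end{lemma}
\begin{proof}
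Since $1-|x|\leq1-xy$ whenever $|y|\leq1$, it suffices to show that $1-x\varphi(x)\leq(1+\frac1{2L})(1-|x|)$ for $|x|\leq1$. If $|x|\geq1/L$, the left-hand side equals $1-|x|$. Otherwise, it exceeds $1-|x|$ by $|x|-Lx^2\leq\frac1{4L}$, while $1-|x|\geq1/2$ because $L\geq2$.
\end{proof}

We conclude with two classical facts from VC theory. For part (a), see the book~\cite[Chapter 4]{AB99}. Part (b) follows from the relative deviation inequality~\cite[Theorem 5.1]{BBL05}.

\begin{lemma}
\label{LemVC}
Let $P_n$ be the empirical measure of $n$ i.i.d.\ draws from a distribution $P$, let $\mathcal C$ be a class of sets, and let $\beta\in(0,1/2]$. Each of the following holds with probability at least $1-\beta$.
\begin{enumerate}
\item[(a)] If $\mathcal C$ has VC dimension at most $d$, then $|P(C)-P_n(C)|\leq c\sqrt{(d+\log(1/\beta))/n}$ for all $C\in\mathcal C$.
\item[(b)] If $\mathcal C$ has at most $N$ traces on any $2n$ points, then $P(C)\leq2P_n(C)+c\log(N/\beta)/n$ for all $C\in\mathcal C$.
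\end{enumerate}
\end{lemma}

\end{document}
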